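# Large-scale regularity for Darcy's law up to the boundary and in random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved interior large-scale Lipschitz and $C^{1,\beta}$ estimates for Stokes flow past a periodic array of isolated obstacles. We prove the Lipschitz estimate up to a $C^{1,\mathrm{Dini}}$ boundary, for forces of Dini mean oscillation, and for periodic media as well as stationary random media with a finite range of dependence. We also obtain decay estimates of every non-integer order, including the endpoint exponent missing from Shen's $C^{1,\beta}$ theorem. As a consequence, we prove uniform Lipschitz and $W^{1,q}$ estimates in bounded periodically perforated domains.

## 1. Introduction

We write $\langle g\rangle_U$ for the mean of $g$ over $U$ and $\|g\|_U$ for its $L^2(U)$ norm. Throughout, $d\ge2$.

### 1.1 Known results

Consider the Stokes system with no-slip conditions in a porous medium of pore size $\varepsilon$:
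$$-\varepsilon^2\Delta u_\varepsilon+\nabla p_\varepsilon=f,\qquad \operatorname{div}u_\varepsilon=0 .$$
For a periodic array of isolated Lipschitz obstacles and $Q_r=(-r,r)^d$, Shen [S1, Theorem 1.1] proved the interior estimate
$$\langle \varepsilon^2|\nabla u_\varepsilon|^2+|u_\varepsilon|^2\rangle_{Q_r}^{1/2}\le C\big(\langle|u_\varepsilon|^2\rangle_{Q_R}^{1/2}+R^\alpha\|f\|_{C^{0,\alpha}(Q_R)}\big),\qquad \varepsilon\le r<R/2. \tag{1.1}$$
He also showed that subtracting a cell solution $W(x/\varepsilon)E$ gains a factor $(r/R)^\beta$ for each $\beta<\alpha$ [S1, Theorem 1.2]. He deduced uniform $W^{k,q}$ estimates in the perforated whole space, which had been announced without proof by Masmoudi [Ma]. Wallace [Wa] obtained $W^{1,q}$ estimates in the unbounded setting with small obstacles.

In bounded periodic media, convergence rates in the energy norm are known [S2, BAO, JLP], most recently under weak assumptions on the data and geometry [Lo]. For random media, Darcy's law was derived qualitatively in [BK], and for dilute obstacles in [Gi]. The quantitative theory of [DG] concerns suspensions, whose limit is a Stokes system. To our knowledge, large-scale regularity in the Darcy regime has not been proved at the outer boundary, even for periodic media, nor in the interior for random media.

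### 1.2 Setting

Except in Theorem 3 we rescale to $\varepsilon=1$. The *cells* are $Y_z=z+(0,1)^d$, $z\in\mathbb Z^d$. Fix $\lambda>0$, $L_0,\ell_0\ge1$ and a nondecreasing function $\Lambda$ with $\Lambda(\rho)\ge\rho$. Functions on the fluid region are extended by zero. We use the following property of an open set $D$.

> **(Div)** For all $x\in\mathbb R^d$, $\rho\ge1$ and $g\in L^2(D\cap B(x,\rho))$ with $\int g=0$, there is $v\in H^1_0(D\cap B(x,\Lambda(\rho)))$ with $\operatorname{div}v=g$ and $\|v\|_{H^1}\le\Lambda(\rho)\|g\|_{L^2}$.

**The medium** is a random open set $\omega\subset\mathbb R^d$ such that:

1. $\omega$ satisfies (Div), and $\lambda\le|\omega\cap Y_z|\le1-\lambda$ for all $z$;
2. the law of $\omega$ is invariant under $\mathbb Z^d$;
3. $\mathcal F(O_1)$ and $\mathcal F(O_2)$ are independent when $\operatorname{dist}(O_1,O_2)\ge\ell_0$.

Here $\mathcal F(O)$ is generated by the events $\{S\subset\omega\}$ with $S\subset O$ compact. A deterministic periodic set satisfies 2 and 3 trivially. Section 2 shows that the following are admissible: Shen's media, connected periodic Lipschitz sets (the solid may also be connected), and arrays of obstacles with i.i.d. shapes and positions.

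**The boundary.** Fix $x_0$ and write $B_r=B(x_0,r)$. In the *interior case*, put $\Omega=\mathbb R^d$ and $\kappa=0$. In the *boundary case*, in some orthonormal frame centred at $x_0$,
$$\Omega=\{x_d>\psi(x')\},\quad\psi(0)=0,\quad\|\nabla\psi\|_\infty\le1,\qquad\kappa(t):=\|\nabla\psi\|_{L^\infty(|x'|<t)}.$$
The frame need not be aligned with the lattice. Let $\Omega^\circ=\{x:\operatorname{dist}(x,\mathbb R^d\setminus\Omega)>L_0\}$. A *fluid domain in $B_R$* is an open set $D$ satisfying (Div) and
$$D\cap B_R\subset\Omega,\qquad D\cap\Omega^\circ\cap B_R=\omega\cap\Omega^\circ\cap B_R.$$
Thus (Div) is the only restriction on the geometry within distance $L_0$ of the wall.

**Solutions.** A *solution* in a bounded open set $O$ is a triple $u\in H^1(O)$, $p,f\in L^2(D\cap O)$ with $\operatorname{div}u=0$, with $\eta u\in H_0^1(D)$ for all $\eta\in C_c^\infty(O)$, and with
$$\int\nabla u:\nabla v-\int p\operatorname{div}v=\int f\cdot v\qquad\text{for all }v\in H^1_0(D\cap O). \tag{1.2}$$
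Set
$$\Phi(r)=\Phi(u;r)=r^{-d/2}\|u\|_{H^1(B_r)},\qquad F(r)=\min_{c\in\mathbb R^d}r^{-d/2}\|f-c\|_{D\cap B_r}.$$
Fix $s\in(0,d)$. Unless stated otherwise, constants depend only on $d,\lambda,\Lambda,L_0,\ell_0,s$.

### 1.3 New results

**Theorem 1 (Lipschitz estimate).** For each $x_0$ there is a random variable $r_*\ge1$, depending only on $\omega$, with $\mathbb E\exp(r_*^s)\le C$ and the following property. For all $r_*\le r\le R$, every $\Omega$ as above, every fluid domain in $B_R$ and every solution in $B_R$,
$$\Phi(r)\le C\exp\Big(C\int_r^R\kappa(t)\frac{dt}t\Big)\Big(\Phi(R)+F(R)+\int_r^RF(t)\frac{dt}t\Big). \tag{1.3}$$
If $\omega$ is periodic, then $r_*=1$.

The exponential factor equals $1$ in the interior and is bounded uniformly in $\varepsilon$ for the dilates of a $C^{1,\mathrm{Dini}}$ domain. In Shen's setting, (1.3) and the Caccioppoli inequality of [S1, §2] give (1.1).

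Let $\mathcal P_N$ be the space of harmonic polynomials of degree at most $N$ that vanish at $0$. In the boundary case we also require them to be even in the last variable. Thus $\dim\mathcal P_1$ is $d$ in the interior and $d-1$ at the boundary.

**Theorem 2 (decay of every order).** Let $N\ge1$ and $N-1<\alpha<N$. There are $\kappa_0>0$ and $C$, depending also on $\alpha$, such that the following hold when $R\ge r_*$ and $\kappa(R)\le\kappa_0$. Put $[f]_\alpha=\sup_{r_*\le t\le R}(R/t)^\alpha F(t)$.

**(a)** There is a linear map $\mathcal A$ from solutions in $B_R$ to $\mathcal P_N$ such that $\mathcal A(u,p,f)=0$ implies
$$\Phi(r)\le C(r/R)^\alpha\big(\Phi(R)+[f]_\alpha\big),\qquad r_*\le r\le R.$$

**(b)** There is a space $\mathcal S$ of velocities of solutions in $B_R$ with $f=0$, with $\dim\mathcal S\le\dim\mathcal P_N$, such that for each solution with $f=0$ some $v\in\mathcal S$ satisfies
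$$\Phi(u-v;r)\le C(r/R)^\alpha\Phi(u;R),\qquad r_*\le r\le R.$$

**(c)** In the interior case, let $\omega$ be periodic and Lipschitz, and let $0<\alpha<1$. Let $(W_j,\pi_j)$ be the periodic no-slip solution of $-\Delta W_j+\nabla\pi_j=e_j$, $\operatorname{div}W_j=0$ in $\omega$. For each solution in $B_R$ there is $E\in\mathbb R^d$ with
$$\Phi(u-WE;r)\le C(r/R)^\alpha\big(\Phi(u;R)+[f]_\alpha\big),\qquad1\le r\le R.$$

Part (c) is [S1, Theorem 1.2] with $\beta=\alpha$.

For the last result, let $Y_s\Subset Y_0$ be a nonempty open set with $Y_0\setminus\overline{Y_s}$ connected. Given a bounded domain $\Omega$ and $0<\varepsilon\le1$, let $\Omega_\varepsilon$ be $\Omega$ with the sets $\varepsilon(z+\overline{Y_s})$ removed for all $z$ such that $\varepsilon Y_z\subset\Omega$.

**Theorem 3 (bounded domains).** For $f,g\in L^2(\Omega_\varepsilon)$, let $u_\varepsilon\in H^1_0(\Omega_\varepsilon)$ solve
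$$-\varepsilon^2\Delta u_\varepsilon+\nabla p_\varepsilon=f+\varepsilon\operatorname{div}g,\qquad\operatorname{div}u_\varepsilon=0.$$

**(a)** If $\Omega$ and $Y_s$ are $C^{1,\alpha}$, $0<\alpha<1$, and $g=0$, then
$$\|u_\varepsilon\|_{L^\infty}+\varepsilon\|\nabla u_\varepsilon\|_{L^\infty}\le C\|f\|_{C^\alpha(\overline\Omega)}.$$

**(b)** If $\Omega$ and $Y_s$ are $C^1$ and $1<q<\infty$, then
$$\|u_\varepsilon\|_{L^q}+\varepsilon\|\nabla u_\varepsilon\|_{L^q}\le C(\|f\|_{L^q}+\|g\|_{L^q}).$$

The constants depend only on $\Omega$, $Y_s$ and $\alpha$ or $q$.

**Method.** We show that an interpolation of the cell means of the pressure nearly solves a constant-coefficient Neumann problem. We then run an excess-decay iteration on this scalar function, so no boundary correctors are needed.

The iteration follows the philosophy of Avellaneda–Lin [AL], in the quantitative form of Armstrong–Smart [ASm] and Armstrong–Shen [ASh]. Section 3 adapts the dual subadditive quantities of [ASm] and [AKM, Ch. 2] to the permeability. Cell means of the pressure, and fields like our $b_{z,j}$, are also used by Lozinski [Lo].

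## 2. Examples and local estimates

We use Bogovskii's theorem: on a bounded Lipschitz domain, or a connected finite union of such domains, each $g\in L^2$ with mean zero equals $\operatorname{div}v$ for some $v\in H_0^1$ with $\|\nabla v\|_{L^2}\le C\|g\|_{L^2}$ [Ga, §III.3]. It also holds on John domains, with $C$ controlled by the John constant [ADM].

**Isolated obstacles.** Let $S_z\subset Y_z$ be compact, with $|S_z|\ge c$ and $\operatorname{dist}(S_z,\partial Y_z)\ge c$, and let the sets $Y_z\setminus S_z$ be uniformly John domains. Let $\Omega'$ be $\mathbb R^d$, or the dilate by $\varepsilon^{-1}\ge1$ of a fixed bounded Lipschitz domain. Then $D=\Omega'\setminus\bigcup_{Y_z\subset\Omega'}S_z$ satisfies (Div), uniformly in $\varepsilon$.

Indeed, $\Omega'\cap B(x,\rho)$ lies in a subdomain of $\Omega'$ with diameter at most $C\rho$ and controlled Lipschitz character: a ball, a boundary cylinder, or $\Omega'$ itself. Solve $\operatorname{div}v=g$ there. For $Y_z\subset\Omega'$, take $\eta_z\in C_c^\infty(Y_z)$ equal to $1$ near $S_z$, with $|\nabla\eta_z|\le C$. The function $\operatorname{div}(\eta_zv)$ vanishes on $S_z$ and has integral zero. Hence it equals $\operatorname{div}v_z$ for some $v_z\in H_0^1(Y_z\setminus S_z)$ with $\|v_z\|_{H^1}\le C\|v\|_{H^1(Y_z)}$. The field $v-\sum_z(\eta_zv-v_z)$ proves (Div). This is essentially Tartar's restriction operator [Ta]. Taking $\Omega'=\mathbb R^d$ and the sets $S_z-z$ i.i.d. gives a random medium.

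**Connected solids.** Let $\omega\ne\mathbb R^d$ be a connected periodic Lipschitz open set. By periodicity it suffices to check (Div) for $x\in[0,1]^d$. Cover $\omega\cap B(0,\rho+\sqrt d)$ by finitely many bounded Lipschitz subdomains of $\omega$, connect them by finitely many balls in $\omega$, and apply Bogovskii's theorem to the union.

We return to the general setting. Every ball of a sufficiently large fixed radius contains a cell lying in $\Omega^\circ$ or a cell lying outside $\Omega$. Poincaré's inequality on such balls gives
$$\|v\|_{L^2}\le C\|\nabla v\|_{L^2}\qquad\text{for }v\in H^1_0(D\cap B_R). \tag{2.1}$$

**The coarse pressure.** Let $\chi_z=\mathbf 1_{\omega\cap Y_z}/|\omega\cap Y_z|$. For $z\in\mathbb Z^d$, fix a nearest lattice point $z^*$ with $Y_{z^*}\subset\Omega^\circ$. If $z$ is a vertex of a cell meeting $\Omega$, then $|z-z^*|\le C$. Put $p_z=\int p\chi_{z^*}$, and let $\bar p$ be the continuous function that is multilinear on each cell and satisfies $\bar p(z)=p_z$.

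**Lemma 4.** There is $C_0\ge\Lambda(2\sqrt d)$ such that, if $Y_z$ meets $\Omega$ and $(u,p,f)$ is a solution in $B(z,C_0)\subset B_R$, then
$$\|\nabla\bar p\|_{L^\infty(Y_z)}+\|p-\bar p\|_{D\cap Y_z}\le C\mu_z,\qquad\mu_z:=\|\nabla u\|_{B(z,C_0)}+\|f\|_{B(z,C_0)}.$$

*Proof.* Choose $\rho=\rho(d,L_0)\ge2\sqrt d$ so that $B(z,\rho)$ contains $Y_z$ and all $Y_{y^*}$ with $y$ a vertex of $Y_z$. Put $C_0=\Lambda(\rho)$. Let $b$ be the mean of $p$ on $D\cap B(z,\rho)$. Apply (Div) to $p-b$ on this set and use the resulting field in (1.2). This gives $\|p-b\|_{D\cap B(z,\rho)}\le C\mu_z$. Hence $|p_y-b|\le C\mu_z$ at every vertex $y$, and both bounds follow. ∎

## 3. The permeability

In this section $D=\omega$ and $\Omega=\mathbb R^d$. An *$n$-cube* is a translate of $\square_n=(0,3^n)^d$ by an element of $3^n\mathbb Z^d$. For such a cube $U$, we write $L$ for its side and $U^+$ for its $2C_0$-neighbourhood.

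### 3.1 Two variational problems

Let $b_{z,j}$ be the field of least $H^1$ norm in $H_0^1(\omega\cap B(z,\Lambda(2\sqrt d)))$ satisfying
$$\operatorname{div}b_{z,j}=\chi_z-\chi_{z+e_j}.$$
Then $\|b_{z,j}\|_{H^1}\le C$. For $\zeta\in\mathbb R^d$, the locally finite sum $V_\zeta=\sum_{z,j}\zeta_jb_{z,j}$ is stationary, and it is divergence free by telescoping.

Define the matrix $I_U$ by $I_U\zeta=\langle V_\zeta\rangle_U$. Integration by parts gives $\int b_{z,j}=\int x\chi_{z+e_j}-\int x\chi_z$. Sum this over $Y_z\subset U$. The sum telescopes, and only $O(L^{d-1})$ of the supports meet $\partial U$, so $|I_U-\mathrm{Id}|\le C/L$. By additivity and stationarity, $\mathbb EI_{\square_n}$ does not depend on $n$. Therefore $\mathbb EI_U=\mathrm{Id}$.

Define
$$\mathcal V(U)=\{v\in H^1(U):\operatorname{div}v=0,\ \eta v\in H_0^1(\omega)\ \text{for all }\eta\in C_c^\infty(U)\},$$
$$\mathcal V_0(U)=\{v\in H_0^1(\omega\cap U):\operatorname{div}v=0\}.$$
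Poincaré's inequality on each cell gives $\|v\|_U\le C\|\nabla v\|_U$ on $\mathcal V(U)$. Elements of $\mathcal V_0(U)$ have mean zero.

For $\xi\in\mathbb R^d$, let $w^U_\xi\in\mathcal V(U)$ be the solution of
$$\langle\nabla w_\xi^U:\nabla v\rangle_U=\xi\cdot\langle v\rangle_U\qquad\text{for all }v\in\mathcal V(U). \tag{3.1}$$
Let $v_\zeta^U$ minimize $\|\nabla v\|_U$ over $V_\zeta+\mathcal V_0(U)$. Define symmetric matrices $K_U,A_U$ by
$$\xi\cdot K_U\xi=\langle|\nabla w_\xi^U|^2\rangle_U,\qquad\zeta\cdot A_U\zeta=\langle|\nabla v^U_\zeta|^2\rangle_U.$$
Then $0\le K_U,A_U\le C$. By (3.1), the difference $u^U=w_\xi^U-v_\zeta^U$ satisfies
$$\langle u^U\rangle_U=K_U\xi-I_U\zeta, \tag{3.2}$$
$$J(U,\xi,\zeta):=\langle|\nabla u^U|^2\rangle_U=\xi\cdot K_U\xi+\zeta\cdot A_U\zeta-2\xi\cdot I_U\zeta. \tag{3.3}$$

These objects are $\mathcal F(U^+)$-measurable. Indeed, $H_0^1(\omega\cap O)$ is the closed span of those members of a fixed countable family of test functions that are supported in $\omega\cap O$. The orthogonal projection onto it is therefore strongly measurable, and our minimizers are limits of solutions of penalized linear problems involving these projections.

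Partition $U$ into $m$-cubes $U_i$. Then $w_\xi^U|_{U_i}\in\mathcal V(U_i)$, and the fields $v_\zeta^{U_i}$ glue to an element of $V_\zeta+\mathcal V_0(U)$. Expanding the squares and using the Euler–Lagrange equations gives
$$\begin{aligned}\operatorname{avg}_i\langle|\nabla(w_\xi^U-w_\xi^{U_i})|^2\rangle_{U_i}&=\xi\cdot(\operatorname{avg}_iK_{U_i}-K_U)\xi,\\ \operatorname{avg}_i\langle|\nabla(v_\zeta^U-v_\zeta^{U_i})|^2\rangle_{U_i}&=\zeta\cdot(\operatorname{avg}_iA_{U_i}-A_U)\zeta.\end{aligned} \tag{3.4}$$
In particular, $J(U,\xi,\zeta)\le\operatorname{avg}_iJ(U_i,\xi,\zeta)$.

### 3.2 An algebraic rate

**Proposition 5.** There are $\beta_0>0$ and a deterministic symmetric matrix $K$, with $c\le K\le C$, such that $Z(U):=\sum_jJ(U,e_j,Ke_j)$ satisfies $\mathbb EZ(\square_n)\le C3^{-\beta_0n}$.

*Proof.* The matrices $K_n=\mathbb EK_{\square_n}$ and $A_n=\mathbb EA_{\square_n}$ are nonincreasing in $n$, and
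$$0\le\mathbb EJ(\square_n,\xi,\zeta)=\xi\cdot K_n\xi+\zeta\cdot A_n\zeta-2\xi\cdot\zeta. \tag{3.5}$$
Together with the upper bounds, this gives $c\le K_n,A_n\le C$. The minimum of (3.5) over $\zeta$ is $\xi\cdot(K_n-A_n^{-1})\xi$. Hence $K_n\ge A_n^{-1}$, and $\Gamma_n=\operatorname{tr}(K_n-A_n^{-1})$ is nonnegative and nonincreasing.

Let $l$ be a large integer. Constants are independent of $l$ until it is fixed in Step 4. Take $m\ge0$, and set $n=m+2l$ and $\tau=\Gamma_m-\Gamma_n$. Then $|K_m-K_n|+|A_m-A_n|\le C\tau$.

Fix a unit vector $\xi$, put $\zeta=K_m\xi$, and write $J_m=\mathbb EJ(\square_m,\xi,\zeta)$. Let $U=\square_n$ and $u=u^U$. Let $\tilde u$ equal $u^{U_i}$ on each $m$-cube $U_i\subset U$, with its gradient taken piecewise. By (3.4) and Poincaré's inequality,
$$\mathbb E\langle|u-\tilde u|^2+|\nabla u-\nabla\tilde u|^2\rangle_U\le C\tau,\qquad\mathbb E\langle|\nabla u|^2\rangle_U\le J_m. \tag{3.6}$$

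*Step 1: local means of $u$ are small.* Let $\Pi$ replace a function by its mean on each $(m+l)$-cube. By (3.2) and the choice of $\zeta$, the vectors $\langle u^{U_i}\rangle_{U_i}$ have expectation zero. Their second moments are at most $CJ_m$, and each is independent of all but $C$ of the others. With (3.6), this gives
$$\mathbb E\langle|\Pi u|^2\rangle_U\le C\tau+C3^{-dl}J_m. \tag{3.7}$$

*Step 2: $u$ has a pressure.* We have $\int\nabla u:\nabla v=0$ for $v\in\mathcal V_0(U)$, because such $v$ have mean zero. Let $U'$ be the cube obtained from $U$ by removing $\lceil C_0\rceil$ layers of cells.

Let $g\in L^2(\omega\cap U')$ have mean zero, and put $g_z=\int_{Y_z}g$. Write
$$g=\sum_z(g\mathbf 1_{Y_z}-g_z\chi_z)+\sum_zg_z\chi_z.$$
Apply (Div) to the terms of the first sum. The second sum is a linear combination of the $\operatorname{div}b_{z,j}$ with $Y_z,Y_{z+e_j}\subset U'$. Thus $g=\operatorname{div}v_g$ with $v_g\in H_0^1(\omega\cap U)$ and $\|v_g\|_{H^1}\le C_U\|g\|_{L^2}$.

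The functional $g\mapsto\int\nabla u:\nabla v_g$ does not depend on the choice of $v_g$, so it is linear and bounded. Its Riesz representative $p$ makes $(u,p,0)$ a solution in $U'$.

*Step 3: small local means force small energy.* Let $U_0\subset U''$ be the cubes concentric with $U$ of sides $L/3$ and $2L/3$. For large $l$, Lemma 4 gives
$$\|\nabla\bar p\|_{U''}+\|p-\bar p\|_{\omega\cap U''}\le C\|\nabla u\|_U.$$
Normalize $p$ so that $\langle\bar p\rangle_{U''}=0$. Take $0\le\eta\in C_c^\infty(U'')$ with $\eta=1$ on $U_0$ and $|\nabla^j\eta|\le CL^{-j}$ for $j\le2$. Then $G=\bar p\nabla\eta$ satisfies $\|G\|_U+L\|\nabla G\|_U\le C\|\nabla u\|_U$. Testing with $\eta u$ gives
$$\int\eta|\nabla u|^2\le\frac CL\|\nabla u\|_U^2+\int u\cdot G.$$
Now $\int u\cdot G=\int u\cdot(G-\Pi G)+\int\Pi u\cdot G$, and $\|G-\Pi G\|_U\le C3^{-l}\|\nabla u\|_U$. Hence
$$\|\nabla u\|_{U_0}^2\le C3^{-l}\|\nabla u\|_U^2+C\|\nabla u\|_U\|\Pi u\|_U. \tag{3.8}$$

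*Step 4: contraction.* Since $U_0$ is a union of $m$-cubes, $\mathbb E\langle|\nabla\tilde u|^2\rangle_{U_0}=J_m$. Combining (3.6)–(3.8), and using $d\ge2$, we get
$$J_m\le C3^{-l}J_m+C(J_m\tau)^{1/2}+C\tau.$$
Fix $l$ so large that the first term can be absorbed. Then $J_m\le C\tau$. Summing over $\xi=e_1,\dots,e_d$ gives $\Gamma_m\le C(\Gamma_m-\Gamma_{m+2l})$, and therefore $\Gamma_n\le C3^{-\beta_0n}$.

Thus $K_n$ decreases and $A_n^{-1}$ increases to a common limit $K$, with $|K_n-K|+|A_n-K^{-1}|\le C\Gamma_n$. Inserting $\zeta=K\xi$ in (3.5) finishes the proof. ∎

**Corollary 6.** There is $\beta\in(0,1/2]$ such that, for each $x_0$, there is a random variable $r_*\ge1$ with $\mathbb E\exp(r_*^s)\le C$ and the following property. For every $r\ge r_*$ there is $L=3^n$ with
$$(L/r)^{1/2}+L^{-1/2}+\max_{n\text{-cubes }U\subset B_r}Z(U)^{1/2}\le Cr^{-\beta}. \tag{3.9}$$
In the periodic case $r_*=1$.

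*Proof.* Choose $\nu\in(0,1/2)$ with $s':=d-2(d+1)\nu>s$. For $k\ge0$, let $n=\lfloor(1-\nu)k\rfloor$ and $m=\lfloor\nu k\rfloor$. Let $\mathcal B_k$ be the event that some $n$-cube $U\subset B_{3^{k+1}}$ satisfies
$$Z(U)>\mathbb EZ(\square_m)+3^{-\nu k}.$$
By subadditivity, $Z(U)$ is at most the average of $3^{d(n-m)}$ bounded variables $Z(U_i)$. These split into at most $C$ families of independent variables. Hoeffding's inequality and a union bound give
$$\mathbb P(\mathcal B_k)\le C3^{dk}\exp(-c3^{s'k}).$$
Let $r_*=3^{k_*}$, where $k_*\ge0$ is the least integer such that no $\mathcal B_k$ with $k\ge k_*$ occurs. The moment bound follows from $s'>s$. For $r\ge r_*$, choose $k$ with $3^k\le r<3^{k+1}$. Proposition 5 gives (3.9) with $\beta=\frac\nu2\min(1,\beta_0)$. In the periodic case no $\mathcal B_k$ occurs. ∎

The rest of the paper is deterministic.

## 4. A quantitative Darcy law up to the boundary

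**Lemma 7.** Let $(u,p,f)$ be a solution in $B_R$, and let $U$ be an $n$-cube with $U^+\subset\Omega^\circ\cap B_R$. Then
$$|U|^{1/2}\,|\langle u+K\nabla\bar p\rangle_U|\le C\big(Z(U)^{1/2}+L^{-1/2}\big)\|\nabla u\|_{U^+}+C\|f\|_{U^+}.$$

*Proof.* Let $|\xi|=1$ and $\zeta=K\xi$. The nonnegative quadratic form $\xi\mapsto J(U,\xi,K\xi)$ has trace $Z(U)$, so $J(U,\xi,\zeta)\le Z(U)$. Since $u|_U\in\mathcal V(U)$, equation (3.1) gives
$$\xi\cdot\int_Uu=\int_U\nabla u:\nabla v^U_\zeta+O\big(|U|^{1/2}Z(U)^{1/2}\|\nabla u\|_U\big).$$
Testing (1.2) with $v_\zeta^U-V_\zeta\in\mathcal V_0(U)$ gives
$$\int_U\nabla u:\nabla v_\zeta^U=\int_U\nabla u:\nabla V_\zeta+O(|U|^{1/2}\|f\|_U).$$
Let $\Sigma$ be the sum of the $\mu_z$ over all $z$ with $\operatorname{dist}(z,\partial U)\le C_0$. By Cauchy–Schwarz,
$$\Sigma\le C|U|^{1/2}L^{-1/2}(\|\nabla u\|_{U^+}+\|f\|_{U^+}).$$
For $Y_z\subset U$, testing (1.2) with $b_{z,j}$ gives $\int\nabla u:\nabla b_{z,j}=p_z-p_{z+e_j}+\int f\cdot b_{z,j}$. Therefore
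$$\int_U\nabla u:\nabla V_\zeta=\sum_{Y_z\subset U}\sum_j\zeta_j(p_z-p_{z+e_j})+O\big(\Sigma+|U|^{1/2}\|f\|_{U^+}\big).$$
Finally, $\int_{Y_z}\partial_j\bar p$ is the average of the differences $p_{y+e_j}-p_y$ over the $2^{d-1}$ edges of $Y_z$ parallel to $e_j$. After summing over $Y_z\subset U$, every edge not contained in $\partial U$ has total weight one. By Lemma 4, the double sum above therefore equals $-\int_U\zeta\cdot\nabla\bar p+O(\Sigma)$. Since $\zeta\cdot\nabla\bar p=\xi\cdot K\nabla\bar p$, the lemma follows. ∎

From now on, $r_0$ denotes a sufficiently large constant.

**Proposition 8.** Let $(u,p,f)$ be a solution in $B_R$, and let $\max(r_*,r_0)\le r\le R$. For all $G\in H_0^1(B_{r/2};\mathbb R^d)$,
$$\Big|\int_\Omega(u+K\nabla\bar p)\cdot G\Big|\le C\big(r^{-\beta}\|u\|_{H^1(B_r)}+\|f\|_{B_r}\big)\,r\|\nabla G\|_{L^2}.$$
The field $G$ need not vanish on $\partial\Omega$.

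*Proof.* Put $g=(u+K\nabla\bar p)\mathbf 1_\Omega$, and take $L=3^n$ from (3.9). Since $L\le Cr^{1-2\beta}$, each $n$-cube $U$ meeting $B_{r/2}$ has $U^+\subset B_r$. The sets $U^+$ have bounded overlap, and Lemma 4 gives
$$\|g\|_U\le C(\|u\|_{H^1(U^+)}+\|f\|_{U^+}).$$
If $U^+\subset\Omega^\circ$, we use Lemma 7 together with
$$\Big|\int_Ug\cdot G\Big|\le|U|^{1/2}|\langle g\rangle_U|\,\|G\|_U+CL\|g\|_U\|\nabla G\|_U.$$
The other cubes meet $\Omega$ only in the strip $S=\{0<x_d-\psi(x')<CL\}$. On each vertical line, $\sup|G|^2\le r\int|\partial_dG|^2$. Hence $\|G\|_S\le C(Lr)^{1/2}\|\nabla G\|_{L^2}$.

Sum over the cubes, and use Cauchy–Schwarz, $\|G\|_{L^2}\le Cr\|\nabla G\|_{L^2}$ and (3.9). ∎

## 5. From one scale to the next

We use the frame centred at $x_0$ and express $K$ in it. In the interior case let $M=K^{1/2}$, $\Psi(y)=My$ and $\mathbb H=\mathbb R^d$.

In the boundary case let $\mathbb H=\{y_d>0\}$. Multiplying $K^{1/2}$ on the right by a suitable orthogonal matrix gives $M$ with $MM^T=K$ and $M\mathbb H=\mathbb H$. Put
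$$\Psi(y)=My+\psi((My)')e_d.$$

In both cases $\Psi$ is a bi-Lipschitz map of $\mathbb R^d$ with $\Psi(0)=0$, $\Psi(\mathbb H)=\Omega$ and constant Jacobian $|\det M|$. Fix constants $\sigma,\theta\in(0,1/4)$ such that the balls $B_r'=\{|y|<\sigma r\}$ satisfy
$$B_{2\theta r}\subset\Psi(B_r')\subset B_{r/2}\qquad\text{for all }r>0.$$
On $B_r'$ we have $|D\Psi-M|\le C\kappa(r)$.

Define the Hilbert seminorm
$$|g|_r=r^{-1}\big\langle|g-\langle g\rangle_{B_r'}|^2\big\rangle_{B_r'}^{1/2}.$$
It satisfies $|g|_{\theta r}\le C|g|_r$. Homogeneous harmonic polynomials of different degrees are orthogonal for it, and in degree $j$ it scales as $r^{j-1}$. Thus
$$|a|_t\le|a|_r\le(r/t)^{N-1}|a|_t\qquad(a\in\mathcal P_N,\ t\le r). \tag{5.1}$$

Given a solution, let $c_r=\langle f\rangle_{D\cap B_r}$. Then $(u,p-c_r\cdot x,f-c_r)$ is also a solution. Define
$$P_r=\overline{(p-c_r\cdot x)}\circ\Psi\quad\text{on }\mathbb H\cap B_r',$$
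where the bar denotes the coarse pressure. In the boundary case, extend $P_r$ evenly to $B_r'$.

Let $a_r\in\mathcal P_N$ minimize $|P_r-a|_r$. It depends linearly on the solution. Put
$$H(r)=|P_r-a_r|_r,\qquad\gamma(r)=r^{-\beta}+\kappa(r).$$

**Lemma 9.** For $\max(r_*,r_0)\le r\le R$, with $C$ depending also on $N$,
$$H(r)+|a_r|_r\le C(\Phi(r)+F(r)), \tag{5.2}$$
$$|a_{\theta r}-a_r|_r\le C(H(r)+F(r)), \tag{5.3}$$
$$H(\theta r)\le\theta^NH(r)+C(\gamma(r)\Phi(r)+F(r)), \tag{5.4}$$
$$\Phi(\theta r)\le C\big(H(r)+|a_r|_r+\gamma(r)\Phi(r)+F(r)\big). \tag{5.5}$$

*Proof.* None of these quantities changes when $(p,f)$ is replaced by $(p-c\cdot x,f-c)$. We may therefore assume $c_r=0$. Then $P_r=\bar p\circ\Psi$ on $\mathbb H\cap B_r'$, and $\|f\|_{B_r}=r^{d/2}F(r)$.

*Proof of (5.2).* The left side is at most $2|P_r|_r$. Apply Poincaré's inequality on $B_r'$ and Lemma 4.

*Proof of (5.3).* Since $|D\cap B_{\theta r}|\ge cr^d$, we have $|c_{\theta r}|\le CF(r)$. By its definition, the coarse version of a linear function $c\cdot x$ has gradient at most $C|c|$ in $\Omega$. Thus
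$$|P_{\theta r}-P_r|_{\theta r}\le CF(r). \tag{5.6}$$
The polynomial $a_{\theta r}-a_r$ is the orthogonal projection of $P_{\theta r}-a_r$ onto $\mathcal P_N$ for $|\cdot|_{\theta r}$. So (5.3) follows from (5.6) and (5.1).

*Proof of (5.4).* Let $\phi\in C_c^\infty(B_r')$ and $G=(M^{-T}\nabla\phi)\circ\Psi^{-1}$. Since $\|\nabla^2\phi\|_{L^2}=\|\Delta\phi\|_{L^2}$,
$$\|G\|_{L^2}+r\|\nabla G\|_{L^2}\le Cr\|\Delta\phi\|_{L^2}.$$
The chain rule and $K=MM^T$ give
$$|G-\nabla(\phi\circ\Psi^{-1})|\le C\kappa(r)|G|,$$
$$|K\nabla\bar p\cdot G-(\nabla P_r\cdot\nabla\phi)\circ\Psi^{-1}|\le C\kappa(r)|\nabla\bar p||G|\quad\text{in }\Omega.$$
Also $\int_\Omega u\cdot\nabla(\phi\circ\Psi^{-1})=0$, because $u$ is divergence free in $B_r$ and vanishes outside $\Omega$. Proposition 8 and Lemma 4 now yield
$$\Big|\int_{\mathbb H}\nabla P_r\cdot\nabla\phi\Big|\le Cr^{1+d/2}\big(\gamma(r)\Phi(r)+F(r)\big)\|\Delta\phi\|_{L^2}.$$
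In the boundary case, apply this also to the reflection of $\phi$ and add. In both cases we obtain the same bound for $|\int_{B_r'}P_r\Delta\phi|$.

By Weyl's lemma, the harmonic functions in $L^2(B_r')$ form the orthogonal complement of $\Delta C_c^\infty(B_r')$. Hence the orthogonal projection $h$ of $P_r$ onto them satisfies
$$|P_r-h|_r\le C(\gamma(r)\Phi(r)+F(r)). \tag{5.7}$$
In the boundary case $h$ is even. Up to a constant, $a_r$ is therefore the Taylor polynomial of $h$ of degree $N$. Consequently
$$|h-a_r|_{\theta r}\le\theta^N|h-a_r|_r\le\theta^NH(r).$$
Combining this with (5.6), (5.7) and $H(\theta r)\le|P_{\theta r}-a_r|_{\theta r}$ gives (5.4).

*Proof of (5.5).* Normalize $p$ so that $\langle P_r\rangle_{B_r'}=0$. Take $\eta\in C_c^\infty(B_{2\theta r})$ with $0\le\eta\le1$, $\eta=1$ on $B_{\theta r}$ and $|\nabla\eta|\le C/r$. Put
$$X=\|\eta\nabla u\|_{L^2},\qquad X'=r^{-1}\big(\|u\|_{B_{2\theta r}}+\|p\|_{D\cap B_{2\theta r}}\big)+\|f\|_{B_r}.$$
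By (2.1), $\|\eta u\|_{L^2}\le C(X+X')$. Testing (1.2) with $\eta^2u$ gives $X^2\le CXX'+CX'\|\eta u\|_{L^2}$. Hence $X+\|\eta u\|_{L^2}\le CX'$.

Writing $p=\bar p+(p-\bar p)$ and using Lemma 4, we get
$$r^{-d/2}X'\le C\big(|P_r|_r+r^{-1}\Phi(r)+F(r)\big).$$
This proves (5.5). ∎

## 6. Proofs of Theorems 1 and 2

Let $t_k=\theta^kR$. We write $\Phi_k,H_k,F_k,\gamma_k,a_k$ for the values at $t_k$.

**Proof of Theorem 1.** We may assume $R\ge r_0$. Let $m$ be the largest integer with $t_m\ge\max(r,r_0)$. Then $\Phi(r)\le C\Phi_m$.

Take $N=1$, so that $|a|:=|a|_t$ does not depend on $t$. For $k<m$, summing (5.4) and using (5.2) gives
$$\sum_{j\le k}H_j\le C\Big(\Phi_0+\sum_{j\le k}(F_j+\gamma_j\Phi_j)\Big).$$
By (5.2) and (5.3), $|a_k|$ obeys the same bound. Then (5.5) gives
$$\Phi_{k+1}\le C\Big(\Phi_0+\sum_{j<m}F_j\Big)+C\sum_{j\le k}\gamma_j\Phi_j.$$
The discrete Gronwall inequality yields
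$$\Phi_m\le C\Big(\Phi_0+\sum_{j<m}F_j\Big)\exp\Big(C\sum_{j<m}\gamma_j\Big).$$
For $j\ge1$ and $t\in[t_j,t_{j-1}]$, we have $F_j\le CF(t)$ and $\kappa(t_j)\le\kappa(t)$. Also $\kappa\le1$ and $\sum_{j<m}t_j^{-\beta}\le C$. Comparing the sums with integrals gives (1.3). ∎

**Proof of Theorem 2(a).** With $\kappa_0$ to be fixed below, let $r_1=\max(r_*,r_0,\kappa_0^{-1/\beta})$, so that $r_1\le Cr_*$. If $R<r_1$, all three parts hold trivially with $\mathcal A=0$, $\mathcal S=\{0\}$ and $E=0$. Otherwise let $m$ be the largest integer with $t_m\ge r_1$, and define
$$\mathcal A(u,p,f)=a_m.$$
Note that $\gamma_k\le2\kappa_0$ for $k\le m$.

Suppose $a_m=0$, and put
$$\mathsf H=\max_{k\le m}\theta^{-k\alpha}H_k,\qquad\mathsf M=\max_{k\le m}\theta^{-k\alpha}\Phi_k.$$
The constants in the next three displays do not depend on $\kappa_0$. Since $\theta^{N-\alpha}<1$, inequalities (5.2) and (5.4) give
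$$\mathsf H\le C(\Phi_0+[f]_\alpha+\kappa_0\mathsf M).$$
Since $a_m=0$ and $\alpha>N-1$, inequalities (5.1) and (5.3) give
$$|a_k|_{t_k}\le\sum_{j=k}^{m-1}\theta^{-(j-k)(N-1)}|a_{j+1}-a_j|_{t_j}\le C\theta^{k\alpha}(\mathsf H+[f]_\alpha).$$
Inserting both bounds in (5.5), we obtain
$$\mathsf M\le C(\Phi_0+[f]_\alpha)+C\kappa_0\mathsf M.$$
Choose $\kappa_0$ so that the last term can be absorbed. This proves the estimate at the radii $t_0,\dots,t_m$. Every $r\in[r_*,R]$ satisfies $r\le t_k\le Cr$ for some $k\le m$, so (a) follows.

**Proof of (b).** Let $\mathcal X$ be the space of velocities of solutions in $B_R$ with $f=0$, normed by $\Phi(\cdot\,;R)$. By (5.2), $\mathcal A(u,p,0)$ depends only on $u$ and is continuous on $\mathcal X$. So $\mathcal X/\ker\mathcal A$ is a normed space of dimension at most $\dim\mathcal P_N$.

Choose an Auerbach basis of this quotient, that is, a basis of unit vectors whose coordinate functionals have norm one. Lift it to vectors of norm at most $2$ in $\mathcal X$, and let $\mathcal S$ be their span. For each $u\in\mathcal X$ there is then $v\in\mathcal S$ with $\mathcal A(u-v)=0$ and $\Phi(v;R)\le2\dim\mathcal P_N\,\Phi(u;R)$. Apply (a) to $u-v$.

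**Proof of (c).** The triple $(WE,(\pi-x)\cdot E,0)$ is a solution, and the energy estimate for the cell problem gives $\Phi(WE;R)\le C|E|$. By periodicity its coarse pressure is exactly $-E\cdot x$ plus a constant. Its image under $\mathcal A$ is therefore $y\mapsto-E\cdot My$.

These images fill $\mathcal P_1$. Choose $E$ so that the image equals $\mathcal A(u,p,f)$. By (5.2) and Theorem 1,
$$|E|\le C(\Phi_m+F_m)\le C(\Phi(u;R)+[f]_\alpha).$$
Apply (a) to the difference of the two solutions. ∎

## 7. Proof of Theorem 3

Put $\Omega'=\varepsilon^{-1}\Omega$, $D=\varepsilon^{-1}\Omega_\varepsilon$ and $u(x)=u_\varepsilon(\varepsilon x)$. With $\tilde f(x)=f(\varepsilon x)$ and $\tilde g(x)=g(\varepsilon x)$, we have $-\Delta u+\nabla p=\tilde f+\operatorname{div}\tilde g$ in $D$. By Section 2, $D$ satisfies (Div) and Poincaré's inequality uniformly in $\varepsilon$. Hence
$$\|u\|_{H^1(\mathbb R^d)}\le C\|(\tilde f,\tilde g)\|_{L^2}. \tag{7.1}$$
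The sublinear operator $\mathcal T(\tilde f,\tilde g)(x)=\|u\|_{H^1(B(x,1))}$ is therefore bounded on $L^2(\mathbb R^d)$. We abbreviate its value to $\mathcal T(x)$.

The boundary of $D$ is $C^{1,\alpha}$ in case (a) and $C^1$ in case (b), uniformly in $\varepsilon$. We use the classical local estimates for the Stokes system ([GM] for the first; [GSS] and the usual localization for the second):
$$\|u\|_{W^{1,\infty}(B(x,1/2))}\le C\big(\mathcal T(x)+\|\tilde f\|_{L^\infty}\big)\quad\text{in case (a)}, \tag{7.2}$$
$$\|u\|_{W^{1,q}(B(x,1/2))}\le C\big(\mathcal T(x)+\|(\tilde f,\tilde g)\|_{L^q(B(x,1))}\big)\quad\text{in case (b)},\ q\ge2. \tag{7.3}$$

Choose $R_\Omega>0$ so that, within distance $4R_\Omega$ of each boundary point, $\partial\Omega$ is a graph over the tangent plane. Let $\kappa_\Omega(t)\le1$ bound the slopes of these graphs at radius $t$. We write $\Phi_x$ for $\Phi$ centred at $x$.

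Let $1\le R\le R_\Omega/\varepsilon$ and $\rho(x)=\min\{R,\max(1,\operatorname{dist}(x,\partial\Omega'))\}$. We claim that
$$\mathcal T(x)\le C\exp\Big(C\int_{2\rho(x)}^{2R}\kappa_\Omega(\varepsilon t)\frac{dt}t\Big)\big(\Phi_x(3R)+\mathsf N\big). \tag{7.4}$$
Here $\mathsf N=\|f\|_{C^\alpha(\overline\Omega)}$ in case (a). In case (b) we assume that the data vanish on $B(x,3R)$, and $\mathsf N=0$.

To prove this, note that $F(t)\le C(\varepsilon t)^\alpha\mathsf N$ in case (a), so the force terms in (1.3) are at most $C\mathsf N$. We first have $\mathcal T(x)\le C(\Phi_x(\rho)+\mathsf N)$. This is trivial if $\rho\le C$ or $x\notin\Omega'$, and otherwise it is the interior case of Theorem 1 on $B(x,\rho/2)$. If $\rho=R$, the claim follows. If $\rho<R$, let $\hat x$ be a nearest point of $\partial\Omega'$. Then $B(x,\rho)\subset B(\hat x,2\rho)$ and $B(\hat x,2R)\subset B(x,3R)$, and the boundary case of Theorem 1 gives (7.4).

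**(a)** The integral in (7.4) is bounded because $\kappa_\Omega(t)\le Ct^\alpha$. Take $R=R_\Omega/\varepsilon$ and use (7.1) to get $\mathcal T\le C\|f\|_{C^\alpha}$. If $R_\Omega/\varepsilon<1$, this bound follows directly from (7.1). Now apply (7.2).

**(b)** We use Shen's real-variable theorem [S3, Theorem 3.1] in the following form. Let $\mathcal T$ be sublinear and bounded on $L^2(\mathbb R^d)$, and let $q_1>2$. Suppose that
$$\langle|\mathcal T|^{q_1}\rangle_B^{1/q_1}\le C\langle|\mathcal T|^2\rangle_{5B}^{1/2} \tag{7.5}$$
for every ball $B$ and all bounded, compactly supported data vanishing on $6B$. Then $\mathcal T$ is bounded on $L^q$ for $2<q<q_1$, with norm controlled by these constants.

Fix $q_1>2$, and let $B=B(x_1,R)$. We verify (7.5) in three ranges.

* **$R<1$.** For each $y\in B(x_1,1+R)$, the set $B(y,1)\cap3B$ contains a ball of radius $R$. By Fubini's theorem, $\sup_B\mathcal T^2\le\|u\|^2_{H^1(B(x_1,1+R))}\le C\langle\mathcal T^2\rangle_{3B}$.

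* **$R\ge\max(1,\operatorname{diam}\Omega')$.** Either $2B$ misses $\Omega'$, or $\Omega'\subset6B$ and $u=0$. In both cases $\mathcal T=0$ on $B$.

* **$1\le R\le\operatorname{diam}\Omega'$.** Since $\Omega$ is $C^1$, we may decrease $R_\Omega$, depending on $q_1$, so that the exponential in (7.4) is at most $(R/\rho(x))^{1/(2q_1)}$. Then, by Fubini's theorem,
$$\mathcal T(x)\le C(R/\rho(x))^{1/(2q_1)}\langle\mathcal T^2\rangle_{5B}^{1/2}\qquad(x\in B).$$
If $R>R_\Omega/\varepsilon$, we obtain the same bound by using the comparable radius $R_\Omega/\varepsilon$ in (7.4). When that radius is less than $1$, we have $R\le C$ and the bound is trivial. Finally, $|\{x\in B:\operatorname{dist}(x,\partial\Omega')<t\}|\le CtR^{d-1}$, so $\langle(R/\rho)^{1/2}\rangle_B\le C$. This gives (7.5).

Thus $\mathcal T$ is bounded on $L^q$ for all $2\le q<\infty$, uniformly in $\varepsilon$. Integrating the $q$-th power of (7.3) in $x$ gives
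$$\|u\|_{W^{1,q}}\le C\|(\tilde f,\tilde g)\|_{L^q}.$$
For $1<q<2$, let $u'$ be the solution with smooth data $(f',g')$. Then
$$\int(f'\cdot u-g':\nabla u)=\int\nabla u:\nabla u'=\int(\tilde f\cdot u'-\tilde g:\nabla u'),$$
and the estimate follows by duality. Rescaling completes the proof. ∎
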